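\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short construction of fixed points in Sacchetti's modal logics of provability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\wGL}{\mathbf{wGL}}
\newcommand{\db}[1]{[\![#1]\!]}

\begin{document}
\maketitle

\begin{abstract}
Kurahashi and Okawa showed that fixed points in Sacchetti's logics $\K + \Box(\Box^n p \to p) \to \Box p$ can be constructed effectively.
We give a short syntactical proof of their theorem, in which one recursion defines the fixed point and one induction verifies it.
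For a formula with $m$ boxed subformulas, the resulting fixed point has modal depth at most $nm$, and this bound is sharp.
\end{abstract}

\section{Introduction}

By a theorem of Solovay \cite{Sol76}, the modal logic $\GL$ captures exactly the modal principles that Peano Arithmetic proves about its standard provability predicate.
Self-reference is visible in $\GL$ through the fixed point theorem of de Jongh and Sambin \cite{Sam76}: if $p$ occurs in $A(p)$ only inside boxes, then the equation $p \leftrightarrow A(p)$ has a solution in $\GL$, and a solution can be computed from $A$.

Sacchetti \cite{Sac01} found that such equations remain solvable in the weaker logics $\wGL_n = \K + \Box(\Box^n p \to p) \to \Box p$, which Kurahashi \cite{Kur18} later identified as the provability logics of certain $\Sigma_2$ provability predicates.
Sacchetti's argument was semantical, and he asked for a constructive one.

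This was supplied by Kurahashi and Okawa \cite{KO18}.
They first use simultaneous fixed points, following Lindstr\"om \cite{Lin96}, to reduce the problem to formulas beginning with $\Box$.
They then develop a calculus of the depths of occurrences of $p$ modulo $n$, with corresponding substitution lemmas.
Finally, they alternate two transformations of formulas until all these depths are divisible by $n$.
Fixed points can also be approached through interpolation, once a cut-free calculus is available.
For $\wGL_n$, such calculi and interpolation theorems are due to Iwata \cite{Iwa20}, and effective cut elimination is due to Sierra Miranda and Studer \cite{SS26}.
The latter paper takes the fixed points it needs from \cite{KO18}.

In this paper, we prove the theorem of Kurahashi and Okawa in full by the following construction.
\begin{quotation}
\noindent
Keep substituting $A$ for $p$.
Whenever a boxed subformula of $A$ reappears inside itself, at a depth that is greater by a multiple of $n$, replace the inner copy by $\top$.
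\end{quotation}
The process stops by the pigeonhole principle, and its result is a fixed point.
The verification is a single lemma, resting on three elementary facts that we also prove.
It treats all modalized formulas directly, and needs no simultaneous fixed points, depth calculus, substitution lemmas or sequent calculi.

Several ideas come from earlier work.
Replacing boxed subformulas by $\top$ is the basis of Sambin's algorithm and of Reidhaar-Olson's proof \cite{Rei90}, and for $n = 1$ our construction is a variant of theirs.
Alberucci and Facchini \cite{AF09} and Visser \cite{Vis21} obtain fixed points in $\GL$ by eliminating fixed point operators and cycles, respectively.
Stopping at a repeated box is familiar from proof search and circular proofs for $\GL$ (see \cite{Sha14}).
Counting depths modulo $n$ is the idea of \cite{KO18}.
What we add is a rotating record of the boxes already passed, which lets one induction handle all boxes and all residues together.

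\section{Preliminaries}

Formulas are built from propositional variables and $\bot$ by $\to$ and $\Box$, and the other connectives are abbreviations.
We write $\equiv$ for identity of formulas, $\Box^k X$ for $X$ preceded by $k$ boxes, and $D(F)$ for the result of substituting $F$ for $p$ in $D$.
A formula is \emph{boxed} if it has the form $\Box C$.
The \emph{modal depth} of a formula is the greatest number of nested boxes in it.

Throughout, $n \geq 1$ is fixed, and $\vdash$ denotes provability in $\wGL_n$, the least normal modal logic containing all formulas
\[
	\Box(\Box^n X \to X) \to \Box X.
\]
We refer to this scheme as \emph{the axiom}.
Thus $\wGL_1$ is $\GL$.
As in \cite{KO18}, we put $\db{n} X \equiv \Box X \land \cdots \land \Box^n X$.

\begin{defn}
A formula $A(p)$ is \emph{modalized in $p$} if it can be built by $\to$ from $\bot$, variables other than $p$, and boxed formulas.
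A \emph{fixed point} of $A(p)$ is a formula $F$ such that $\vdash F \leftrightarrow A(F)$ and every variable of $F$ is a variable of $A$ other than $p$.
\end{defn}

\section{Basic properties of $\wGL_n$}

We need three known facts.
The first is due to Sacchetti \cite{Sac01}, and we recall the usual proof.

\begin{prop}\label{trans}
$\vdash \Box X \to \Box^{n+1} X$.
\end{prop}
\begin{proof}
Let $Y \equiv X \land \Box^n X$.
Then $\vdash X \to (\Box^n Y \to Y)$, so $\vdash \Box X \to \Box(\Box^n Y \to Y)$.
The axiom gives $\vdash \Box X \to \Box Y$, and $\Box Y$ implies $\Box^{n+1} X$.
\end{proof}

The second is \cite[Proposition 3.6]{KO18}, stated as an implication and proved in the same way.

\begin{prop}\label{equiv}
$\vdash \Box(\Box^n X \to (X \leftrightarrow Y)) \to (\Box X \leftrightarrow \Box Y)$.
\end{prop}
\begin{proof}
Argue in $\wGL_n$ under the antecedent.
From $\Box X$ we get $\Box \Box^n X$ by Proposition \ref{trans}, hence $\Box(X \leftrightarrow Y)$, and hence $\Box Y$.
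From $\Box Y$ we get $\Box(\Box^n X \to X)$, and hence $\Box X$ by the axiom.
\end{proof}

The third is the form of L\"ob's rule in \cite[Corollary 3.5]{KO18}, for which we give a direct proof.

\begin{prop}\label{Lob}
If $\vdash \db{n} X \to X$, then $\vdash X$.
\end{prop}
\begin{proof}
Let $Y \equiv X \land \Box X \land \cdots \land \Box^{n-1} X$.
Since $\Box Y$ is equivalent to $\db{n} X$, the hypothesis gives $\vdash \Box Y \to Y$.
Hence $\vdash \Box^{k+1} Y \to \Box^k Y$ for all $k$, and so $\vdash \Box^n Y \to Y$.
Necessitation and the axiom give $\vdash \Box Y$.
Thus $\vdash \db{n} X$, and so $\vdash X$.
\end{proof}

\section{Fixed points in $\wGL_n$ by a single recursion}

We now prove the main theorem of \cite{KO18}, together with a bound on the fixed point.

\begin{theorem}\label{FPT}
Let $A(p)$ be modalized in $p$, with $m$ distinct boxed subformulas.
Then one can effectively construct a fixed point of $A(p)$ in $\wGL_n$ whose modal depth is at most $nm$.
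\end{theorem}

Fix such an $A$, and let $\mathcal{C}$ be the set of the $m$ formulas $C$ such that $\Box C$ is a subformula of $A$.

\begin{defn}
A \emph{record} is an $n$-tuple $s = (S_1, \ldots, S_n)$ of subsets of $\mathcal{C}$.
Its \emph{size} is $|s| = |S_1| + \cdots + |S_n| \leq nm$.
Let $o = (\emptyset, \ldots, \emptyset)$.
For $C \in \mathcal{C} \setminus S_1$, let
\[
	sC = (S_2, \ldots, S_n, S_1 \cup \{C\}),
\]
so that $|sC| = |s| + 1$.
\end{defn}

Informally, $C \in S_i$ means that we may assume $\Box^i C$.
On entering a box $\Box C$, every exponent drops by one, except that $1$ becomes $n$ by Proposition \ref{trans}.
Proposition \ref{equiv} provides the new assumption $\Box^n C$.

\begin{defn}\label{Def:unfold}
For each record $s$ and each subformula $D$ of $A$, define $D^s$ as follows:
\begin{enumerate}
	\item $(\Box C)^s \equiv \top$ if $C \in S_1$, and $(\Box C)^s \equiv \Box (C^{sC})$ otherwise;
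	\item $\bot^s \equiv \bot$, $q^s \equiv q$ for variables $q \not\equiv p$, and $(D_0 \to D_1)^s \equiv D_0^s \to D_1^s$;
	\item $p^s \equiv A^s$.
\end{enumerate}
\end{defn}

This is a recursion on $nm - |s|$.
Indeed, clause 1 refers only to records of size $|s| + 1$.
Clause 2 then determines $D^s$ for every $D$ modalized in $p$, in particular for $A$.
After that, clauses 3 and 2 determine $D^s$ for the remaining $D$.
The same recursion shows that $D^s$ is computable, contains only variables of $A$ other than $p$, and has modal depth at most $nm - |s|$.

Our fixed point will be $A^o$.
For the moment, let $F$ be any formula, and put $E \equiv (F \leftrightarrow A(F))$.
For a record $s$, put
\[
	H_s \equiv \Box Z_1 \land \Box^2 Z_2 \land \cdots \land \Box^n Z_n,
	\quad \text{where} \quad
	Z_i \equiv E \land \bigwedge_{B \in S_i} B(F).
\]

\begin{lem}\label{main}
Let $s$ be a record and $D$ a subformula of $A$.
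\begin{enumerate}
	\item If $D$ is modalized in $p$, then $\vdash H_s \to (D(F) \leftrightarrow D^s)$.
	\item In any case, $\vdash E \land H_s \to (D(F) \leftrightarrow D^s)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $nm - |s|$.

1. By propositional logic, it is enough to treat $D \equiv \Box C$.
If $C \in S_1$, then $D^s \equiv \top$ and $H_s$ implies $\Box C(F)$, as required.

Suppose $C \notin S_1$, and let
\[
	J \equiv \Box Z_2 \land \cdots \land \Box^{n-1} Z_n \land \Box^n Z_1
\]
(for $n = 1$, this is $\Box Z_1$).
Then $H_{sC}$ is equivalent to $J \land \Box^n C(F)$.
So clause 2 of the induction hypothesis, for $sC$ and $C$, gives
\[
	\vdash E \land J \to (\Box^n C(F) \to (C(F) \leftrightarrow C^{sC})).
\]
Moreover, $\vdash H_s \to \Box(E \land J)$: the conjunct $\Box Z_1$ of $H_s$ implies $\Box E$ and, by Proposition \ref{trans}, $\Box \Box^n Z_1$, while the other conjuncts of $H_s$ are the formulas $\Box \Box^{i-1} Z_i$ for $2 \leq i \leq n$.
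Therefore
\[
	\vdash H_s \to \Box(\Box^n C(F) \to (C(F) \leftrightarrow C^{sC})).
\]
Proposition \ref{equiv} now gives $\vdash H_s \to (\Box C(F) \leftrightarrow \Box (C^{sC}))$, which is the claim.

2. Clause 1 for $A$ gives $\vdash E \land H_s \to (F \leftrightarrow A^s)$, and this is the claim for $D \equiv p$.
Every other $D$ is built by $\to$ from $p$ and subformulas covered by clause 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FPT}]
Take $F \equiv A^o$.
We have seen that $F$ is computable and has the required variables and modal depth.
Since $H_o$ is equivalent to $\db{n} E$, Lemma \ref{main}(1) for $o$ and $A$ says that $\vdash \db{n} E \to E$.
By Proposition \ref{Lob}, $\vdash E$, that is, $\vdash F \leftrightarrow A(F)$.
\end{proof}

The uniqueness of fixed points \cite{Sac01} also follows.
If $F$ is any fixed point, then $\vdash E \land H_o$, and so $\vdash F \leftrightarrow A^o$ by Lemma \ref{main}(1).

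\section{Examples}

We first compare the two constructions on a formula in which $p$ occurs at two different depths.

\begin{ex}[$\wGL_3$]
Let $A \equiv \Box B$, where $B \equiv p \to \Box C$ and $C \equiv \neg p$.
Write $b = \{B\}$, $c = \{C\}$ and $d = \{B, C\}$.
Definition \ref{Def:unfold} gives $A^o \equiv \Box (B^{(\emptyset, \emptyset, b)})$ and
\begin{align*}
	B^{(\emptyset, \emptyset, b)} & \equiv \Box (B^{(\emptyset, b, b)}) \to \Box \neg \Box (B^{(b, c, b)}), \\
	B^{(\emptyset, b, b)} & \equiv \Box (B^{(b, b, b)}) \to \Box \neg \top, \\
	B^{(b, c, b)} & \equiv \top \to \Box \neg \Box (B^{(b, d, d)}), \\
	B^{(b, b, b)} \equiv B^{(b, d, d)} & \equiv \top \to \Box \neg \top.
\end{align*}
After simplification in $\K$, we obtain the fixed point
\[
	\Box \bigl( \Box(\Box^2 \bot \to \Box \bot) \to \Box \Diamond^2 \Box^2 \bot \bigr),
\]
of modal depth $6$.
The procedure of \cite[Example 5.2]{KO18} returns $G(G(G(\top)))$, where $G(p) \equiv \Box(p \to \Box \neg \Box(\top \to \Box \neg p))$.
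This formula has modal depth $12$.
\end{ex}

Kurahashi and Okawa asked for a method yielding simpler fixed points than theirs \cite[Problem 6.1]{KO18}.
The next example shows that no method improves on Theorem \ref{FPT} in worst-case modal depth, measured against $m$.
(For bounds on modal depth in $\GL$, see \cite{GG90} and \cite[Chapter 8]{Boo93}.)
Only this example uses Kripke models, and the proof of Theorem \ref{FPT} does not depend on it.

\begin{prop}
For $m \geq 1$, every fixed point in $\wGL_n$ of the formula
\[
	A(p) \equiv t \lor \bigvee_{j=1}^m (q_j \land \Box(r_j \to p))
\]
has modal depth at least $nm$.
\end{prop}
\begin{proof}
Let $N = nm$.
On $\{0, \ldots, N\} \times \{0, 1\}$, let the successors of $(i, a)$ be $(i+1, a)$, if $i < N$, and all points $(k, b)$ with $k > i + 1$ and $n$ dividing $k - i - 1$.
Every path of $n + 1$ steps ends at a successor of its starting point.
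Hence the axiom is valid: if $\Box X$ fails at a point, then a successor refuting $X$ with largest first coordinate refutes $\Box^n X \to X$.

Make $q_j$ true at $(i, a)$ just when $n(j-1) \leq i < nj$, and $r_j$ just when $n(j-1) < i \leq nj$.
Make $t$ true only at $(N, 1)$.
Let $F$ be a fixed point of $A(p)$.
For $i < N$, exactly one $q_j$ holds at $(i, a)$, and the only successor of $(i, a)$ satisfying the corresponding $r_j$ is $(i+1, a)$.
So $F$ has the same value at $(i, a)$ and $(i+1, a)$.
At $(N, a)$, it has the value of $t$.
Thus $F$ is true at $(0, 1)$ and false at $(0, 0)$.

On the other hand, for $i < N$ the points $(i, 0)$ and $(i, 1)$ satisfy the same variables, and have the same successors apart from $(i+1, 0)$ and $(i+1, 1)$.
By downward induction on $i$, they agree on all formulas of modal depth less than $N - i$.
Hence $F$ has modal depth at least $N$.
\end{proof}

\section{Future works}

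Although the bound $nm$ is sharp, particular formulas may have shallower fixed points than ours.
For $n = 3$ and $A \equiv \Box^2 \neg p$, the formula $A^o$ has modal depth $6$, whereas $\Box^2 \Diamond^2 \top$ is also a fixed point \cite[Example 5.4]{KO18}.
We have also made no attempt to minimize length, which leaves the following question.

\begin{prob}
How long can the shortest fixed point of $A(p)$ in $\wGL_n$ be, as a function of $n$ and the length of $A$?
\end{prob}

\end{document}
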